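\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ch}{\hat{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\orho}{\bar{\rho}}
\newcommand{\nul}[1]{\langle #1\rangle}
\newcommand{\hato}{\,\hat{\otimes}}
\newcommand{\car}{\stackrel{\cong}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title[A normal form for deformations]{A normal form for deformations
of smooth modular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a smooth modular representation of a $p$-adic Lie group
whose endomorphisms are all scalar. By a theorem of T. Schmidt (cf.
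\cite{Schmidt}) the dual of $\pi$ has a universal deformation ring,
whatever the dimension of the tangent space. We give a short proof by
extending a normal form of G. Faltings to infinite matrices. The ring
is obtained by generators and relations, no representability criterion
is used, and the residue field need not be finite. As an application we
recover the parametrization of the unitary Banach space liftings of
$\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally profinite group, for instance a locally
$\Q_p$-analytic group, and let $o$ be a complete local noetherian ring
with residue field $k$. Consider a smooth $G$-representation $\pi$ over
$k$ with $\End_G(\pi)=k$, and let $N$ be its dual. For $G$ analytic and
$k$ finite of characteristic $p$, T. Schmidt has shown that the
deformations of $N$ to local pseudocompact $o$-algebras are classified
by a universal ring $R$ (cf. \cite{Schmidt}, Thm. 3.8). This ring is
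noetherian precisely when $\Ext^1_G(\pi,\pi)$ is finite dimensional.
When $o$ is the ring of integers of a $p$-adic field, its $o$-valued
points parametrize the unitary liftings of $\pi$.

In this note we deduce these results, for an arbitrary field $k$, from
one elementary lemma. We write down a family of matrix valued functions
on $G$,
\[\rho_t=\rho_0+\sum_{j\in J}t_jf_j,\]
and show by induction on the length of the coefficient ring that every
lifting of $N$ is conjugate to $\rho_t$ for exactly one $t$. Hence $R$
is the quotient of the power series ring in the parameters by the
equations $\rho_t(gh)=\rho_t(g)\rho_t(h)$. The extension to infinite $k$
was expected in \cite{Schmidt} (second remark after Thm. 3.8).

The proof in \cite{Schmidt} is, as far as we know, the only one in this
generality. It is the one invoked in \cite{HSS1} and \cite{HSS2}, and
the latter paper notes that it applies to all locally profinite groups.
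It follows the strategy of B. Mazur (cf. \cite{Mazur}) and verifies
Grothendieck's representability criterion. This requires Schur's lemma
over artinian rings, an argument of M. Dickinson (cf. \cite{Gouvea},
Appendix 1) for fiber products along non-surjective maps, a study of
compact-open topologies, and a separate argument for projective limits
which rests on a flatness criterion. None of these steps occurs below.

The idea of a normal form is not ours. For finite dimensional
representations of topologically finitely generated profinite groups it
is G. Faltings' construction by means of ``well-placed'' liftings (cf.
\cite{DDT}, sect. 2.6), which is the closest precedent of our argument.
A complement to the coboundaries is used in the same way in Kuranishi
theory (cf. \cite{Manetti}, sect. 4). An explicit construction allowing
infinite dimensional tangent spaces is due to B. de Smit and H. W.
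Lenstra (cf. \cite{dSL}); it relies on traces and so on finite rank. The
device of removing scalars by normalizing one matrix entry is taken from
\cite{Schmidt}, sect. 4. What we add is the observation that Faltings'
method needs no finiteness at all. One works with continuous functions
on all of $G$, chooses the complement over $k$ only, and lifts a basis of
it entry by entry. The uniqueness of the normal form then takes care of
all projective limits.

\bigskip

The note is arranged as follows. Sect. 2 fixes notation for infinite
matrices. In sect. 3 we recall the deformation functor, translate it
into matrices and state the main result, which is proved in sect. 4.
Banach space representations are treated in sect. 5. No result of
\cite{Schmidt} is used in the proofs.

\section{Matrices over pseudocompact rings}\label{matrices}

Let $o$ be a commutative complete local noetherian ring with arbitrary
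residue field $k$. We write $C$ for the category of commutative local
$o$-algebras of finite length over $o$ with residue field $k$, each with
the discrete topology. We write $\Ch$ for the category of commutative
local pseudocompact $o$-algebras with residue field $k$ and continuous
$o$-algebra homomorphisms. Thus $A\in\Ch$ is the topological projective
limit of its quotients $A/\af\in C$ by proper open ideals. Its maximal
ideal is denoted by $\m_A$, and a bar indicates reduction modulo $\m_A$.

A pseudocompact $A$-module is a projective limit of discrete $A$-modules
of finite length. We recall that a quotient of such a module by a closed
submodule is pseudocompact, and that continuous linear maps between such
modules have closed image (cf. \cite{Gabriel}, IV.3). Pseudocompact
$k$-vector spaces are dual to discrete ones. In particular, they are of
the form $k^I$ and their short exact sequences split. For finite $k$ all
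these objects are simply profinite.

\bigskip

Let $A\in\Ch$ and let $J$ be a set. A family $(a_j)_{j\in J}$ in $A$ is
{\it null} if each open ideal contains all but finitely many $a_j$. Let
$A\nul{J}$ be the module of null families and $\m_A\nul{J}$ the
submodule of those with entries in $\m_A$. Let $o[[T_J]]\in\Ch$ be the
completion of the polynomial ring $o[T_j:j\in J]$ with respect to the
ideals
\[(\m_o,\,T_j: j\in J)^n+(T_j: j\notin J_0),\qquad n\geq 1,\quad
J_0\subseteq J\ \text{finite}.\]
Evaluation on $T=(T_j)_j$ gives a natural bijection
\begin{equation}\label{free}
\Hom_{\Ch}(o[[T_J]],A)\car\m_A\nul{J}.
\end{equation}
Indeed, for $A\in C$ both sides are the finitely supported families in
the nilpotent ideal $\m_A$, and the general case follows by passing to
the limit over the $A/\af$.

A continuous linear form on the module of columns $A^{J}$ is the same as
a null row. Continuous linear maps $A^{J}\rightarrow A^I$ are therefore
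the $I\times J$-matrices with null rows. For $J=I$ they form a ring
$M_I(A)$, and we put
\[\Gamma_I(A):=\{u\in M_I(A):\bar{u}=1\}.\]
This is a group: $1-u$ is nilpotent modulo every open ideal, so that
$\sum_{n\geq 0}(1-u)^n$ is an inverse of $u$ in $\Gamma_I(A)$.

\section{The deformation functor}

\subsection{Matrix valued functions}
Let $G$ be a locally profinite group and $I$ a set. For $A\in\Ch$ let
$F(A)$ be the set of all maps $f:G\rightarrow M_I(A)$, multiplicative or
not, for which
\[G\times A^I\longrightarrow A^I,\qquad (g,v)\mapsto f(g)v\]
is continuous. It is an $A$-module, stable under left and right
multiplication by $M_I(A)$.

\begin{lem}\label{rows}
A map $f:G\rightarrow M_I(A)$ lies in $F(A)$ if and only if each row of
$f(g)$ is, modulo each open ideal, a locally constant function of $g$.
\end{lem}
\begin{proof}
The condition is clearly sufficient. Conversely, let $f\in F(A)$,
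$i\in I$, $g_0\in G$ and let $\af$ be an open ideal. Continuity at
$(g_0,0)$ provides a finite set $I_0\subseteq I$ such that
$f(g)_{ij}\in\af$ for all $j\notin I_0$ and all $g$ in a fixed
neighbourhood of $g_0$. The finitely many remaining entries of the row
are continuous in $g$.
\end{proof}

Let $\Phi(A)$ stand for any one of $A\nul{J}$, $M_I(A)$, $F(A)$. Having
described these modules by their entries we can read off three
properties.
\begin{itemize}
\item[(a)] $\Phi$ is a functor on $\Ch$, morphisms being applied to each
entry, and $\Phi(A)=\varprojlim_{\af}\Phi(A/\af)$.

\item[(b)] For an open ideal $\af$, every element of $\Phi(A/\af)$ lifts
to $\Phi(A)$ in such a way that zero entries remain zero. Indeed, apply
to each entry a set-theoretic section $A/\af\rightarrow A$ with
$0\mapsto 0$.

\item[(c)] Let $A\in C$ and $0\neq\tau\in\m_A$ with $\tau\m_A=0$.
Multiplication by $\tau$ identifies $k$ with $\tau A$. It therefore
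gives a bijection $y\mapsto\tau y$ from $\Phi(k)$ onto the kernel of
$\Phi(A)\rightarrow\Phi(A/\tau A)$.
\end{itemize}

\subsection{Deformations}
By a {\it pseudocompact representation} over $A\in\Ch$ we mean a
pseudocompact $A$-module $M$ with an $A$-linear action for which
$G\times M\rightarrow M$ is continuous. Equivalently, each $g\in G$ acts
continuously and the action of each compact open subgroup $H$ makes $M$
a pseudocompact $A[[H]]$-module (cf. \cite{Brumer}, pp. 454--455). These
are the pseudocompact augmented representations of \cite{Schmidt}, 3.2;
the continuity of the individual $g$, stated there as a lemma, is for us
part of the definition. Morphisms are continuous, linear and
equivariant. Over $k$ this category is dual to the category of smooth
representations.

Fix a pseudocompact representation $N$ over $k$. A {\it deformation} of
$N$ to $A$ is an isomorphism class of pairs $(M,\alpha)$, where $M$ is a
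pseudocompact representation over $A$ whose underlying topological
module is a product of copies of $A$, and where
$\alpha:k\hato_A M\car N$ is an isomorphism of representations.
Isomorphisms of pairs have to respect $\alpha$. Completed base change,
which takes $A^I$ to $B^I$ and acts on matrices entry by entry, turns
the sets of deformations into a functor
\[D_N:\Ch\longrightarrow Sets.\]

We identify $N$ with $k^I$ and denote the action by $\orho\in F(k)$. Put
\[E(A):=\{f\in F(A):\bar{f}=\orho\ \text{ and }\ f(gh)=f(g)f(h)
\text{ for all }g,h\in G\}.\]
For $f\in E(A)$ the matrix $f(1)$ is an idempotent in the group
$\Gamma_I(A)$, hence equal to $1$. So $f$ defines a deformation $[f]$ on
$A^I$, with $\alpha$ the identity.

\begin{lem}\label{dictionary}
Every element of $D_N(A)$ has the form $[f]$ with $f\in E(A)$. One has
$[f]=[f']$ if and only if $uf=f'u$ for some $u\in\Gamma_I(A)$.
\end{lem}
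\begin{proof}
Consider a pair $(M,\alpha)$ with $M=A^{I'}$. Lift the matrices of
$\alpha$ and $\alpha^{-1}$, as in (b), to maps $a:A^{I'}\rightarrow A^I$
and $b:A^I\rightarrow A^{I'}$. Then $ab\in\Gamma_I(A)$ and
$ba\in\Gamma_{I'}(A)$ are invertible. So $a$ is an isomorphism, and
transporting the action along it gives $f$. The second assertion is the
definition of an isomorphism of pairs.
\end{proof}

We can now state the main result. It will be proved, together with its
corollary, in the next section.

\begin{theo}\label{main}
Assume $\End_G(N)=k$. There is a ring $R\in\Ch$ and an isomorphism
$\Hom_{\Ch}(R,\cdot)\simeq D_N$ of functors on $\Ch$.
\end{theo}

Let $\Ext^1(N,N)$ be the space of Yoneda extensions among pseudocompact
representations over $k$.

\begin{cor}\label{tangent}
Under the same assumption the tangent space $\Hom_{\Ch}(R,k[\epsilon])$,
where $\epsilon^2=0$, is $k$-linearly isomorphic to $\Ext^1(N,N)$. Its
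dimension $d$ is finite if and only if $R$ is noetherian, and then $R$
is a quotient of $o[[X_1,\dots,X_d]]$.
\end{cor}

\section{Proof of the main result}

\subsection{The normal form}
Assume $\End_G(N)=k$. Then $I$ is nonempty and we single out an index
$0\in I$. By assumption the kernel of
\[\partial:M_I(k)\longrightarrow F(k),\qquad
\partial x:=x\orho-\orho x\]
consists of the scalars. Hence $\partial$ is injective on
$X:=\{x\in M_I(k):x_{00}=0\}$. Choose a basis $(\bar{f}_j)_{j\in J}$ of a
complement to $\partial X$ in the abstract vector space $F(k)$, so that
\begin{equation}\label{split}
F(k)=\partial X\oplus\bigoplus_{j\in J}k\bar{f}_j.
\end{equation}
By (b) we may lift $\orho$ and the $\bar{f}_j$ to elements $\rho_0$ and
$f_j$ of $F(o)$. No multiplicativity is asked of $\rho_0$. For
$A\in\Ch$ and $t\in\m_A\nul{J}$ put
\[\rho_t:=\rho_0+\sum_{j\in J}t_jf_j.\]
The sum is finite modulo each open ideal. By (a) it defines an element
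of $F(A)$, which reduces to $\orho$ and is natural in $A$. Finally, let
\[U(A):=\{u\in\Gamma_I(A):u_{00}=1\}.\]

\begin{lem}\label{normal}
Let $A\in\Ch$ and $f\in F(A)$ with $\bar{f}=\orho$. The equation
\[uf=\rho_tu\]
has exactly one solution $(u,t)\in U(A)\times\m_A\nul{J}$.
\end{lem}
\begin{proof}
If there is a unique solution over every quotient $A/\af\in C$, these
solutions are compatible and give, by (a), a unique solution over $A$.
We may thus assume $A\in C$ and use induction on the length of $A$. For
$A=k$ the only pair is $(1,0)$, and it is a solution.

Otherwise choose $0\neq\tau\in\m_A$ with $\tau\m_A=0$. Using (b), lift
the unique solution over $A/\tau A$ to a pair
$(u,t)\in U(A)\times\m_A\nul{J}$. By (c) we have $uf-\rho_tu=\tau e$ with
$e\in F(k)$. Any solution over $A$ is congruent to $(u,t)$ modulo $\tau$.
Again by (c), the pairs with this property are the $(u+\tau x,t+\tau c)$,
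with uniquely determined $x\in X$ and $c\in k\nul{J}$. Since
$\tau\m_A=0$ we find
\[(u+\tau x)f-\rho_{t+\tau c}\,(u+\tau x)
=\tau\Big(e+\partial x-\sum_{j\in J}c_j\bar{f}_j\Big).\]
By (\ref{split}) and the injectivity of $\partial$ on $X$, the right
hand side vanishes for exactly one pair $(x,c)$.
\end{proof}

\subsection{The universal ring}
\begin{proof}[Proof of Thm. \ref{main}]
For $A\in\Ch$ let
\[S(A):=\{t\in\m_A\nul{J}:\rho_t(gh)=\rho_t(g)\rho_t(h)
\text{ for all }g,h\in G\}.\]
We claim that the natural map $S(A)\rightarrow D_N(A)$,
$t\mapsto[\rho_t]$ is bijective. By Lem. \ref{dictionary} any
deformation equals $[f]$ with $f\in E(A)$, and Lem. \ref{normal} gives
$\rho_t=ufu^{-1}$. Hence $t\in S(A)$ and $[f]=[\rho_t]$. If
$[\rho_t]=[\rho_{t'}]$, then $u\rho_t=\rho_{t'}u$ with
$u\in\Gamma_I(A)$. Dividing $u$ by the scalar $u_{00}\in 1+\m_A$ we may
assume $u\in U(A)$. Now $(u,t')$ and $(1,t)$ both solve the equation of
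Lem. \ref{normal} for $f=\rho_t$, so $t=t'$. This proves the claim.

Put $P:=o[[T_J]]$ and let $\bfr\subseteq P$ be the closed ideal
generated by the entries of the matrices
\[\rho_T(gh)-\rho_T(g)\rho_T(h)\in M_I(P),\qquad g,h\in G.\]
It lies in $\m_P$ because $\orho$ is multiplicative. Thus
\[R:=P/\bfr\]
belongs to $\Ch$, and (\ref{free}) restricts to a natural bijection
$\Hom_{\Ch}(R,A)\simeq S(A)$. So $R$ represents $D_N$, and the universal
deformation is $\rho_T$ modulo $\bfr$.
\end{proof}

Remark: The presentation of $R$ depends on our choices and is in general
far from minimal. The ring itself and its universal deformation do not
depend on them, by Yoneda's lemma.

\subsection{The tangent space}
\begin{proof}[Proof of Cor. \ref{tangent}]
Let $Z$ be the space of $z\in F(k)$ satisfying
$z(gh)=z(g)\orho(h)+\orho(g)z(h)$. Then
$E(k[\epsilon])=\orho+\epsilon Z$, and conjugation by $1+\epsilon x$ adds
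$\partial x$ to $z$. An extension of $N$ by $N$ splits as a pseudocompact
vector space, so it is given by an action
\[\begin{pmatrix}\orho&z\\0&\orho\end{pmatrix},\qquad z\in Z,\]
on $k^I\oplus k^I$. Changing the splitting again adds an arbitrary
element of $\partial M_I(k)$ to $z$. We obtain
\[\Hom_{\Ch}(R,k[\epsilon])\simeq Z/\partial M_I(k)\simeq\Ext^1(N,N).\]
Both bijections are linear: the first sends the homomorphism
$T\mapsto\epsilon c$ to the class of $\sum_jc_j\bar{f}_j$, and the second
is the usual description of extensions by cocycles.

Let $\nf$ be the closure of $\m_R^2+\m_oR$. The tangent space is the
continuous dual of the pseudocompact vector space $\m_R/\nf$. So $d$ is
finite if $R$ is noetherian. Conversely, if $d$ is finite then
$\m_R/\nf$ has dimension $d$, and lifting a basis defines a morphism
$\varphi:o[[X_1,\dots,X_d]]\rightarrow R$. For each quotient
$A=R/\af\in C$ the images of the $X_i$ span $\m_A/(\m_A^2+\m_oA)$. They
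therefore generate the $o$-algebra $A$, as $\m_A$ is nilpotent. Thus
$\varphi$ has dense image. Being a continuous map of pseudocompact
$o[[X_1,\dots,X_d]]$-modules it also has closed image. Hence $\varphi$ is
surjective and $R$ is noetherian.
\end{proof}

\section{Application to unitary Banach space representations}

Now let $o$ be the valuation ring of a finite extension $K$ of $\Q_p$,
with uniformizer $\varpi$. A {\it unitary representation} is a
$K$-Banach space $V$ with $\|V\|\subseteq|K|$, together with a continuous
action of $G$ by linear isometries. Isomorphisms are understood to be
isometric. If $V^0$ is the unit ball, then $\bar{V}:=V^0/\varpi V^0$ is a
smooth representation over $k$. The following is \cite{Schmidt},
Thm. 6.2.

\begin{theo}
Let $\pi$ be a smooth $G$-representation over $k$ with $\End_G(\pi)=k$,
and let $R$ be the universal deformation ring of its dual $N$. Then
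$\Hom_{\Ch}(R,o)$ is in canonical bijection with the set of isomorphism
classes of unitary representations $V$ satisfying $\bar{V}\simeq\pi$.
\end{theo}
\begin{proof}
A basis identifies $\pi$ with the space of rows $k\nul{I}$ and $N$ with
$k^I$, and $g$ acts on $\pi$ by $v\mapsto v\orho(g^{-1})$. The
endomorphisms of $\pi$ and of $N$ are given by the same matrices, so
Thm. \ref{main} applies.

Consider a unitary representation $V$ with an isomorphism
$\beta:\bar{V}\car\pi$. Any lift to $V^0$ of a basis of $\bar{V}$ is an
orthonormal basis of $V$ (cf. \cite{Serre}, \S1). We may thus assume that
$V^0=o\nul{I}$ and that $\beta$ is the identity. The $o$-linear
endomorphisms of $o\nul{I}$ are the right multiplications by elements of
$M_I(o)$. So an action on $V^0$ lifting $\pi$ has the form
$v\mapsto vf(g^{-1})$ with a multiplicative map
$f:G\rightarrow M_I(o)$ lifting $\orho$. An action by isometries is
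continuous if and only if the orbit maps of the basis vectors are, and by
Lem. \ref{rows} this means $f\in F(o)$. Isomorphisms respecting $\beta$
are given by the intertwining elements of $\Gamma_I(o)$. By Lem.
\ref{dictionary} the classes of pairs $(V,\beta)$ therefore correspond to
the elements of $D_N(o)=\Hom_{\Ch}(R,o)$. In intrinsic terms the
correspondence is $V\mapsto\Hom_o(V^0,o)$, with the topology of pointwise
convergence.

Finally, two choices of $\beta$ differ by an element of $k^\times$, which
lifts to a scalar automorphism of $V$. So the class of $(V,\beta)$
depends only on the class of $V$.
\end{proof}

\begin{thebibliography}{DDT95}

\bibitem[Bru66]{Brumer}
A.~Brumer, \emph{Pseudocompact algebras, profinite groups and class
formations}, J. Algebra \textbf{4} (1966), 442--470.

\bibitem[DDT95]{DDT}
H.~Darmon, F.~Diamond, and R.~Taylor, \emph{Fermat's last theorem},
Current developments in mathematics, 1995, Int. Press, Cambridge, MA,
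pp.~1--154.

\bibitem[dSL97]{dSL}
B.~de~Smit and H.~W. Lenstra, Jr., \emph{Explicit construction of
universal deformation rings}, Modular forms and Fermat's last theorem,
Springer, New York, 1997, pp.~313--326.

\bibitem[Gab62]{Gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math.
France \textbf{90} (1962), 323--448.

\bibitem[Gou01]{Gouvea}
F.~Q. Gouv\^ea, \emph{Deformations of Galois representations} (Appendix 1
by M.~Dickinson), Arithmetic algebraic geometry, IAS/Park City Math.
Ser., vol.~9, Amer. Math. Soc., 2001, pp.~233--406.

\bibitem[HSS18]{HSS1}
J.~Hauseux, T.~Schmidt, and C.~Sorensen, \emph{Deformation rings and
parabolic induction}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018);
arXiv:1607.02602.

\bibitem[HSS19]{HSS2}
J.~Hauseux, T.~Schmidt, and C.~Sorensen, \emph{Functorial properties of
generalised Steinberg representations}, J. Number Theory \textbf{195}
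(2019); arXiv:1707.06187.

\bibitem[Man99]{Manetti}
M.~Manetti, \emph{Deformation theory via differential graded Lie
algebras}, Seminari di Geometria Algebrica 1998--1999, Scuola Normale
Superiore, 1999; arXiv:math/0507284.

\bibitem[Maz89]{Mazur}
B.~Mazur, \emph{Deforming Galois representations}, Galois groups over
$\mathbf{Q}$, Math. Sci. Res. Inst. Publ., vol.~16, Springer, New York,
1989, pp.~385--437.

\bibitem[Sch13]{Schmidt}
T.~Schmidt, \emph{On unitary deformations of smooth modular
representations}, Israel J. Math. \textbf{193} (2013); arXiv:0912.4043.

\bibitem[Ser62]{Serre}
J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de
Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

\end{thebibliography}

\end{document}
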